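# Projection methods with second-order pressure extrapolation: stability, full-order convergence, and elements without the inf-sup condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical BDF2 consistent splitting scheme and the BDF3 rotational pressure-correction scheme are stable in every bounded $C^1$ domain in two or three dimensions. The former is also stable in every polygon. Both extrapolate the pressure to second order, and their stability in general domains was a long-standing open problem. For the Navier–Stokes equations we prove convergence of orders two and three for velocity and pressure, and we improve the known order $3/2$ of the BDF2 rotational scheme to $2$ in smooth domains. The second-order consistent splitting scheme stays stable for conforming finite element pairs without inf-sup condition or stabilization, provided $h\lesssim\tau$. Finally, we show that extrapolation of higher order fails, and that stability for all time steps and all times is false.

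## 1. Introduction

### 1.1 The schemes

In a bounded domain $\Omega$ of $\mathbb R^2$ or $\mathbb R^3$, consider
$$U_t-\Delta U+(U\cdot\nabla)U+\nabla\mathfrak p=f,\qquad \operatorname{div}U=0,\qquad U|_{\partial\Omega}=0 .$$
The viscosity is scaled to one, and pressures have mean zero. Let $V$ be the space of $H^1_0$ vector fields and $V_0$ its divergence-free subspace. Let $Q$ be the $L^2$-orthogonal projection onto gradients, and $P=I-Q$. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the $L^2$ and $H^s$ norms. "Smooth" means $C^\infty$.

With time step $\tau$ and $t_n=n\tau$, put
$$\partial w^n=w^n-w^{n-1},\qquad \delta(z)=\sum_{j=1}^k\frac{z^j}{j},\qquad \delta_0=\delta(1),\qquad D=\frac{\delta(\partial)}{\tau},\qquad p^{*,n}=(1-\partial^q)p^n .$$
Thus $D$ is the usual BDF$k$ operator, and $p^{*,n}$ is $p^{n-1}$ for $q=1$ and $2p^{n-1}-p^{n-2}$ for $q=2$. Unless stated otherwise, $q\in\{1,2\}$ and $q\le k\le3$. For $n\ge k$ we compute $u^n\in V$ and $p^n$ from
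$$\begin{aligned}&DPu^n+MQu^n-\Delta u^n+\nabla p^{*,n}=F^n,\\&\nabla\psi^n=MQu^n,\qquad p^n=p^{*,n}+\psi^n-\operatorname{div}u^n .\end{aligned}\tag{1.1}$$
There are two choices of $M$:

- **CS**, with $M=D$, is the consistent splitting scheme of Guermond and Shen [GS03].
- **RP**, with $M=\delta_0/\tau$, is the rotational pressure-correction scheme [TMV, GS04].

Each step consists of one Helmholtz problem and one Poisson problem.

### 1.2 What was known

De Frutos, García-Archilla and Novo [FGN] proved that the first-order Chorin–Temam method needs no inf-sup condition when $\tau\gtrsim h^2$. Their error is $O(\tau^{1/2}+h)$ for the velocity gradient and the pressure. Error estimates without inf-sup condition for a first-order scheme with $C^1$ velocities are in [LLP09]. For the more accurate schemes (1.1), the theory was incomplete even without space discretization.

**First-order extrapolation.** First-order CS is stable [GS03, LLP07]. For RP with $k=2$, Guermond and Shen [GS04] proved, for the Stokes equations, order $2$ for the velocity in $L^2$ and order $3/2$ for its gradient and the pressure. Full second order was supported by normal modes in channels [BCM] and by computations in smooth domains [GMS].

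**Second-order extrapolation.** Stability was supported by normal modes in special geometries and by numerical evidence [OID, KIO, JL, LPLD, LLP10]. The problem for general domains is discussed in [GMS, HS23] and is still listed as open in [SMW].

The strongest results so far are those of Huang and Shen [HS23, HS26], who obtain orders two to four in $C^3$ domains for *different* schemes. They expand about $t_{n+\beta}$, with $\beta=3,6,9$ in [HS26], at the price of a larger truncation error. Their proof does not cover the classical value $\beta=1$ or domains with corners.

### 1.3 New results

Call $\Omega$ *admissible* if it is of class $C^1$ or if the scheme is CS and $\Omega$ is a Lipschitz polygon. Write $\|w\|_{\ell^2X}^2=\tau\sum_{n\ge k}\|w^n\|_X^2$ and $\|w\|_{\ell^\infty X}=\sup_{n\ge k}\|w^n\|_X$.

**Theorem 1 (stability).** *Let $\Omega$ be admissible and $u^0,\dots,u^{k-1}\in V_0$. There are $\tau_0,C>0$, depending only on $\Omega$, such that for $\tau\le\tau_0$, on the infinite time interval,*
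$$\|u\|_{\ell^\infty L^2}+\|u\|_{\ell^2H^1}\le C\Big(\|F\|_{\ell^2H^{-1}}+\sum_{j<k}(\|u^j\|+\tau^{1/2}\|p^j\|)\Big).\tag{1.2}$$
*If $\Omega$ is smooth, then also*
$$\|u\|_{\ell^\infty H^1}+\|u\|_{\ell^2H^2}+\|p\|_{\ell^2H^1}\le C\Big(\|F\|_{\ell^2L^2}+\sum_{j<k}(\|u^j\|_1+\tau^{1/2}\|p^j\|_1)\Big).\tag{1.3}$$
*On a finite interval $[0,T]$, these estimates hold for every $\tau$, with $C=C(\Omega,T)$.*

For the Navier–Stokes equations we treat convection explicitly:
$$F^n=f(t_n)-(1-\partial^k)[(v\cdot\nabla)v]^n,\qquad v=u\ \text{ for CS},\qquad v=Pu\ \text{ for RP}.\tag{1.4}$$
In all error estimates we assume $U\in C^4([0,T];W^{1,\infty})$ and $\mathfrak p\in C^3([0,T];H^1)$, and norms are taken over $t_n\le T$.

**Theorem 2 (full order).** *Use (1.4) with exact starting values, and let $\tau$ be sufficiently small.*

*(a) For CS with $k=q=2$ in an admissible domain,*
$$\|u-U\|_{\ell^\infty L^2}+\|u-U\|_{\ell^2H^1}+\|p-\mathfrak p\|_{\ell^2L^2}\le C\tau^2 .$$

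*(b) For RP with $k=q+1\in\{2,3\}$, if $\Omega$ is smooth and $\mathfrak p\in C^3([0,T];H^3)$,*
$$\|v-U\|_{\ell^\infty L^2}+\|v-U\|_{\ell^2H^1}+\|t\,(p-\mathfrak p)\|_{\ell^2L^2}\le C\tau^k .$$

Next let $V_h\subset V$ and $\mathcal M_h\subset H^1\cap L^2_0$ be finite-dimensional. We assume only that there are linear operators $I_h:V\to V_h$ and $J_h:H^1\cap L_0^2\to\mathcal M_h$ with
$$\|w-I_hw\|+h\|w-I_hw\|_1\le Ch^j\|w\|_j\qquad(j=1,2),$$
and likewise for $J_h$. Let $\Pi_h$ and $Q_h$ be the $L^2$ projections onto $\mathcal M_h$ and $\nabla\mathcal M_h$. The Galerkin form of CS with $k=q=2$ is
$$\begin{aligned}&(Du^n,w)+(\nabla u^n,\nabla w)+(\nabla p^{*,n},w)=(F^n,w)\qquad(w\in V_h),\\&\nabla\psi^n=Q_hDu^n,\qquad p^n=p^{*,n}+\psi^n-\Pi_h\operatorname{div}u^n .\end{aligned}\tag{1.5}$$
Define the approximation error
$$E_h=\max_{t\le T,\ j\le2}\Big(\inf_{w\in V_h}\big(\|\partial_t^jU-w\|_1+\tau^{-1}\|\Pi_h\operatorname{div}w\|\big)+\|(I-J_h)\partial_t^j\mathfrak p\|\Big).$$

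**Theorem 3 (no inf-sup condition).** *Let $\Omega$ be smooth or a convex polygon, and put $c_\tau=1$ or $c_\tau=|\log\tau|$, respectively. Fix any $K>0$, and let $h\le K\tau$ with $\tau$ sufficiently small. The following hold on $[0,T]$, with $C$ independent of $h$ and $\tau$.*

*(a) With zero starting values, the solution of (1.5) satisfies $\|u\|_{\ell^\infty L^2}+\|u\|_{\ell^2H^1}\le C\|F\|_{\ell^2L^2}$.*

*(b) Use (1.4), start from the projection (6.6), and assume $E_h\le K\tau$. Then*
$$\|u-U\|_{\ell^\infty L^2}+\|u-U\|_{\ell^2H^1}\le C(c_\tau\tau^2+E_h).$$

For smooth solutions, inf-sup stable pairs of order $m$ have $E_h=O(h^m)$. Equal-order pairs of degree $m$ always have $E_h=O(h^m/\tau)$. On triangulated convex polygons they have $E_h=O(h^m)$ for $m\ge4$: take for $w$ the curl of a $C^1$ interpolant of the stream function.

**Theorem 4 (sharpness).** *The following hold for both CS and RP.*

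*(a) Let $k\ge q\ge3$, and let $\Omega$ be smooth or a polygon. Then (1.2) fails on the infinite interval for every $\tau$. The solution operators grow exponentially if $q\ge4$ or if $\Omega$ is a polygon.*

*(b) Let $q=2$ and $k\in\{2,3\}$. For every sufficiently small $\tau$ there is a smooth plane domain $\Omega\subset\{|x|<2\}$ in which (1.1) with $F=0$ has an exponentially growing solution.*

Thus the classical schemes are unconditionally stable on finite time intervals, while long-time stability requires a threshold $\tau_0(\Omega)$.

We do not treat three-dimensional polyhedra or RP in polygons. Our constants are not uniform in the viscosity. Unlike [FGN], our error estimates assume regularity up to $t=0$.

**Method.** After a transform in time, (1.1) is a penalty method with a complex penalty parameter. At low temporal frequencies it is a perturbation of the Stokes resolvent problem. At high frequencies we show that it localizes, although $Q$ is nonlocal. Corners are handled by a dilation argument in the spirit of Aguilar and Combes [AC].

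## 2. The transformed scheme

Let $A=-\Delta+\nabla\operatorname{div}=\operatorname{curl}\operatorname{curl}$. Scheme (1.1) is equivalent to the case $g=0$ of
$$DPu^n+Au^n+\nabla p^n=F^n,\qquad \nabla\partial^qp^n=MQu^n-\nabla\operatorname{div}u^n+\nabla g^n .\tag{2.1}$$
Suppose the sequences have *zero history*, that is, they vanish for $n<k$. Form the generating functions $\hat u=\sum u^n\zeta^n$, and put
$$z=1-\zeta,\qquad \lambda=\delta(z)/\tau,\qquad \kappa=z^{-q},\qquad \mu=\lambda\ \text{(CS)},\qquad \mu=\delta_0/\tau\ \text{(RP)}.$$
Eliminating $\hat p$ gives
$$L\hat u=\hat F-\kappa\nabla\hat g,\qquad L=\lambda P+A+\kappa(\mu Q-\nabla\operatorname{div}):V\to V' .\tag{2.2}$$
The sesquilinear form of $L$ is $a+\kappa b$, where
$$\begin{aligned}a(u,w)&=\lambda(Pu,w)+(\nabla u,\nabla w)-(\operatorname{div}u,\operatorname{div}w),\\ b(u,w)&=\mu(Qu,w)+(\operatorname{div}u,\operatorname{div}w).\end{aligned}$$
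Since $L(u,w)=L(\bar w,\bar u)$, an a priori estimate for $L$ implies its invertibility. Since $\|\operatorname{div}u\|\le\|\nabla u\|$ on $V$,
$$\big|\|\nabla u\|^2+(\kappa-1)\|\operatorname{div}u\|^2\big|\ge\operatorname{dist}(0,[1,\kappa])\,\|\nabla u\|^2 .\tag{2.3}$$
So the Lamé operator $A-\kappa\nabla\operatorname{div}$ is coercive when $\kappa\notin(-\infty,0]$.

Let $Z=\{z\ne0:|z-1|\le1\}$. By conjugation it suffices to consider $z=x+iy\in Z$ with $y\ge0$. Then
$$0\le\arg z<\pi/2,\qquad 0\le\arg\delta(z)<2\pi/3,\qquad |\delta(z)|\asymp|z| .\tag{2.4}$$
Indeed, $x>0$ and $y^2\le2x-x^2\le1$. For $k=1,2,3$, the imaginary part of $\delta$ is $y$, $y(1+x)$ and $y(1+x+x^2-y^2/3)$. The real part is nonnegative for $k\le2$, and is at least $-xy^2\ge-\frac12\operatorname{Im}\delta$ for $k=3$. Also $\delta(z)/z$ has no zero in $\overline Z$. This proves (2.4). In particular, $-\pi<\arg\kappa\le0$.

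## 3. The resolvent estimate

Let $\|w\|_\lambda^2=|\lambda|\|w\|^2+\|\nabla w\|^2$, with dual norm $\|\cdot\|_*$. Then $\|F\|_*\lesssim\min(\|F\|_{-1},|\lambda|^{-1/2}\|F\|)$. Let $u_S\in V_0$ solve the Stokes resolvent problem
$$\lambda(u_S,w)+(\nabla u_S,\nabla w)=(F,w)\qquad(w\in V_0).$$
By (2.4), $\|u_S\|_\lambda\lesssim\|F\|_*$.

**Proposition 5.** *Let $\Omega$ be admissible, $\tau\le\tau_0(\Omega)$ and $z\in Z$. Then $L$ is invertible. The solution of $Lu=F-\kappa\nabla g$ satisfies, uniformly in $\tau$ and $z$,*
$$\|u-u_S\|_\lambda\lesssim|z|^q\|F\|_*+\|\nabla g\|_*,\qquad \|u\|_\lambda\lesssim\|F\|_*+\|\nabla g\|_* .\tag{3.1}$$

### 3.1 Low frequencies

In a bounded Lipschitz domain, Bogovskiĭ's right inverse of the divergence is bounded both from $L^2_0$ to $V$ and from $(H^1)'$ to $L^2$ [GHH]. Moreover $\|\operatorname{div}e\|_{(H^1)'}\le\|Qe\|$ and $|\lambda|\lesssim|\mu|$. So every $e\in V$ splits as $e=e_0+e_1$, with $e_0\in V_0$ and
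$$\|e_1\|_\lambda^2\lesssim|e|_b^2:=|\mu|\|Qe\|^2+\|\operatorname{div}e\|^2\asymp|b(e,e)| .$$

Take $e=u-u_S$. Then $Le=\kappa R$, where $R=z^q(F-Lu_S)-\nabla g$ vanishes on $V_0$ and $\|R\|_*\lesssim|z|^q\|F\|_*+\|\nabla g\|_*$.

Testing with $e_0$ gives $a(e,e_0)=0$, hence $\|e\|_\lambda\lesssim\|e_1\|_\lambda\lesssim|e|_b$. Testing with $e_1$, and using $b(e,e_1)=b(e,e)$, gives
$$|e|_b\lesssim\|R\|_*+|z|^q\|e\|_\lambda .$$
This proves (3.1) for $|z|\le z_0$, where $z_0>0$ depends only on $\Omega$.

### 3.2 The half-space

In §§3.2–3.4, $\lambda,\mu,\kappa$ are fixed numbers outside $(-\infty,0]$. They will play the roles of $\tau\lambda,\tau\mu,\kappa$. For a possibly unbounded domain $G$ and $\varepsilon>0$, define on $H_0^1(G)$
$$L_G^\varepsilon(u,w)=\lambda(P_Gu,w)+\kappa\mu(Q_Gu,w)+\varepsilon^2\big[(\nabla u,\nabla w)+(\kappa-1)(\operatorname{div}u,\operatorname{div}w)\big].$$
Put $\|u\|_{(\varepsilon)}^2=\|u\|^2+\varepsilon^2\|\nabla u\|^2$. Call $G$ **good** if $\|u\|_{(\varepsilon)}\le C\|L_G^\varepsilon u\|_{(\varepsilon),*}$ for all $u$ and all $\varepsilon>0$.

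For dilation-invariant $G$ it suffices to check $\varepsilon=1$. The whole space is good, because there $L^1$ has the symbol $(\lambda+|\xi|^2)P(\xi)+\kappa(\mu+|\xi|^2)Q(\xi)$.

**Lemma 6.** *Put $\omega=\sqrt{\lambda+s^2}$ and $\omega_\mu=\sqrt{\mu+s^2}$. Suppose that*
$$m(s):=\frac1{\omega+s}+\frac{s}{\kappa\,\omega_\mu(\omega_\mu+s)}\ne0\qquad\text{for all }s\ge0 .\tag{3.2}$$
*Then half-spaces are good. So is the region above any graph with sufficiently small Lipschitz constant.*

*Proof.* Let $\mathcal V$ be the space of $H^1$ fields on the half-space with zero normal trace. Extend the tangential components evenly and the normal component oddly. This intertwines $L^1$ on $\mathcal V$ with the whole-space operator, so $L^1:\mathcal V\to\mathcal V'$ has a bounded inverse $\mathcal G$.

Let $\gamma:\mathcal V\to H^{1/2}$ be the tangential trace. It is onto, with kernel $H_0^1$. The operator $\gamma\mathcal G\gamma^*$ is a Fourier multiplier on the boundary. At a frequency $\xi'$ with $|\xi'|=s$, it equals $1/\omega$ on vectors orthogonal to $\xi'$. On vectors parallel to $\xi'$ it equals
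$$\frac1\pi\int_{\mathbb R}\Big(\frac{\eta^2}{\omega^2+\eta^2}+\frac{s^2}{\kappa(\omega_\mu^2+\eta^2)}\Big)\frac{d\eta}{s^2+\eta^2}=m(s).$$
As $s\to\infty$, $s\,m(s)\to(1+\kappa^{-1})/2\ne0$. Hence $|m(s)|\gtrsim(1+s)^{-1}$, and $\gamma\mathcal G\gamma^*:H^{-1/2}\to H^{1/2}$ is invertible.

Given $u\in H_0^1$, extend $L^1u\in H^{-1}$ to $F\in\mathcal V'$ with the same norm. Then $u=\mathcal G(F+\gamma^*\phi)$ for some $\phi\in H^{-1/2}$. The condition $\gamma u=0$ gives $\|\phi\|_{-1/2}\lesssim\|F\|_{\mathcal V'}$. Hence $\|u\|_1\lesssim\|F\|_{\mathcal V'}$.

For a graph with Lipschitz constant $\eta$, let $\Psi$ be the vertical shear from the half-space onto the region. Composition with $\Psi$ is unitary on $L^2$. It maps the space of gradients onto $(\Psi')^{-T}=I+O(\eta)$ times the space of gradients. The corresponding orthogonal projections therefore differ by $O(\eta)$. So the forms differ by $O(\eta)\|u\|_{(\varepsilon)}\|w\|_{(\varepsilon)}$, uniformly in $\varepsilon$, and the estimate persists for small $\eta$. ∎

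**Both schemes satisfy (3.2).** Let $\lambda=\delta(z)$ and $\kappa=z^{-q}$, with $z$ as in (2.4). Then $0\le\arg\omega<\pi/3$.

For CS, $\mu=\lambda$, and (3.2) reads $\kappa\omega+s\ne0$. This holds because $-\pi<\arg\kappa+\arg\omega<\pi/3$.

For RP, $\mu=\delta_0$, and a zero of $m$ would require $s>0$ and
$$z^qs(\omega+s)=-\omega_\mu(\omega_\mu+s)<0 .$$
If $|z|\le1$, then $|\delta(z)|\le\delta_0$, so $|\omega|\le\omega_\mu$ and the left side has strictly smaller modulus. If $|z|>1$, then $\arg z<\pi/3$, so the left side has argument in $[0,\pi)$. Both cases are impossible.

### 3.3 Localization

All domains below have locally Lipschitz boundary. A *plane cone* is $\mathbb R^2$ or a sector with opening in $(0,2\pi)$.

**Lemma 7.** *Let $W_n$ be bounded in $L^2(G)$, with $W_n\to0$ in $H^{-1}(G)$. Assume that the $W_n$ are supported in a fixed ball, or that $G$ is a plane cone. Then $Q_GW_n=\nabla\phi_n+o(1)$ in $L^2$, where $\phi_n$ is bounded in $H^1(G)$ and tends to zero in $L^2(G)$.*

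*Proof.* Define $\phi_n\in H^1(G)$ by
$$(\phi_n,\chi)+(\nabla\phi_n,\nabla\chi)=(W_n,\nabla\chi)\qquad(\chi\in H^1(G)),$$
and put $\nabla\psi_n=Q_GW_n-\nabla\phi_n$. Then $-\Delta\psi_n=\phi_n$ with homogeneous Neumann condition, and
$$(W_n,\nabla\psi_n)=\|\nabla\psi_n\|^2+\|\phi_n\|^2 .$$
It remains to show that the left side tends to zero.

Let $\theta$ be a smooth cutoff with compact support in the whole space. By Rellich's theorem and Caccioppoli's inequality, $\theta\nabla\psi_n$ is precompact in $L^2$. Since $W_n\rightharpoonup0$, we get $(W_n,\theta\nabla\psi_n)\to0$. This settles the first case.

In a plane cone, take $\theta=1$ near the vertex. Even reflection across the sides and interior regularity show that $(1-\theta)\nabla\psi_n$ is bounded in $H^1(G)$. Multiplying it by $\min(1,\operatorname{dist}(x,\partial G)/\eta)$ changes it by $O(\eta^{1/2})$ in $L^2$. For fixed $\eta$, the product is bounded in $H_0^1$. Let $n\to\infty$ and then $\eta\to0$. ∎

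**Lemma 8.** *Let $G$ be bounded or a plane cone. Suppose that*
$$\varepsilon_n\to0,\qquad \|u_n\|_{(\varepsilon_n)}\le1,\qquad \|L_G^{\varepsilon_n}u_n\|_{(\varepsilon_n),*}\to0 .$$
*Let $\chi$ be a bounded real Lipschitz function. Let $G'$ be a good domain that coincides with $G$ in a neighbourhood of $\operatorname{supp}\chi$. Assume that $\chi$ has compact support or that $G'$ is a plane cone. Then $\|\chi u_n\|_{(\varepsilon_n)}\to0$.*

*Proof.* The equation gives $\lambda P_Gu_n+\kappa\mu Q_Gu_n\to0$ in $H^{-1}(G)$. By Lemma 7, $Q_Gu_n=\nabla\phi_n+o(1)$ with $\phi_n\to0$ in $L^2$. In particular $Q_Gu_n$, and hence also $P_Gu_n$, tends to zero in $H^{-1}$.

Since $\chi Q_Gu_n=\nabla(\chi\phi_n)+o(1)$, we have $Q_{G'}(\chi Q_Gu_n)=\chi Q_Gu_n+o(1)$.

Lemma 7 in $G'$ gives $Q_{G'}(\chi P_Gu_n)=\nabla\vartheta_n+o(1)$ with $\vartheta_n\to0$ in $L^2$. As $P_Gu_n$ is orthogonal to $\nabla(\chi\vartheta_n)$,
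$$\|Q_{G'}(\chi P_Gu_n)\|^2=(\chi P_Gu_n,\nabla\vartheta_n)+o(1)=-(P_Gu_n,\vartheta_n\nabla\chi)+o(1)\to0 .$$
Thus $Q_{G'}(\chi u_n)-\chi Q_Gu_n\to0$ in $L^2$. The commutators of $\chi$ with the differential terms are $O(\varepsilon_n)$. Therefore, uniformly in $w\in H^1_0(G')$,
$$L_{G'}^{\varepsilon_n}(\chi u_n,w)=L_G^{\varepsilon_n}(u_n,\chi w)+o(1)\|w\|_{(\varepsilon_n)}=o(1)\|w\|_{(\varepsilon_n)} .$$
Since $G'$ is good, the claim follows. ∎

### 3.4 Corners

**Lemma 9.** *Let $\mu=\lambda$ and $|\arg\kappa+\frac12\arg\lambda|<\pi$. Then every plane sector $G$ is good.*

*Proof.* Fix $\kappa$. The permitted values of $\lambda$ form a connected open sector $\mathcal S$ containing $(0,\infty)$. Condition (3.2) holds throughout $\mathcal S$, because $\arg\omega$ lies between $0$ and $\frac12\arg\lambda$. Write $L(\lambda)=L_G^1$.

We first show that $L(\lambda)$ has closed range and finite-dimensional kernel. Otherwise there are $u_n\rightharpoonup0$ with $\|u_n\|_1=1$ and $L(\lambda)u_n\to0$. By Rellich's theorem there are $R_n\to\infty$ with $\|u_n\|_{L^2(|x|<R_n)}\to0$.

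The fields $\tilde u_n(x)=R_nu_n(R_nx)$ satisfy the hypotheses of Lemma 8 with $\varepsilon_n=1/R_n$, and tend to zero in $L^2(|x|<1)$. Cover the rest of $G$ by three cutoffs that vanish near the vertex and are homogeneous of degree zero for $|x|\ge1$: one along each side and one in the interior. Lemma 8, with $G'$ a half-plane or the plane, gives $\|u_n\|=\|\tilde u_n\|\to0$. Then (2.3) gives $\|u_n\|_1\to0$, a contradiction.

So $L(\lambda)$ is a holomorphic semi-Fredholm family on $\mathcal S$. For $\lambda>0$ it is invertible, because $a$ and $b$ are then nonnegative, $a+b$ is coercive, and $\kappa\notin(-\infty,0]$. The index is therefore zero throughout $\mathcal S$. By the analytic Fredholm theorem, the points where $L(\lambda)$ is not invertible form a discrete set.

Dilation of $G$ shows that this set is invariant under $\lambda\mapsto t\lambda$ for all $t>0$. Hence it is empty. ∎

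### 3.5 End of the proof of Proposition 5

For $|z|\ge z_0$, it suffices to show $\|u\|_\lambda\lesssim\|Lu\|_*$ for small $\tau$. Here $\tau L=L_\Omega^{\sqrt\tau}$ with parameters $(\tau\lambda,\tau\mu,\kappa)$, and these depend continuously on $z$ alone.

If the estimate failed, compactness in $z$ would give a fixed $z$ and sequences with $\varepsilon_n\to0$, $\|u_n\|_{(\varepsilon_n)}=1$ and $\|L_\Omega^{\varepsilon_n}u_n\|_{(\varepsilon_n),*}\to0$. By Lemmas 6 and 9, $\Omega$ coincides with a good domain near each point of $\overline\Omega$. Lemma 8 and a finite partition of unity give $\|u_n\|_{(\varepsilon_n)}\to0$, a contradiction. ∎

## 4. Proof of Theorem 1

By causality we may assume that $F$ has finitely many nonzero terms. Replace $u^n,p^n$ by zero for $n<k$. The resulting sequences solve (2.1) with forcing $F^n+\tau^{-1}Y^n$ and a term $g^n$. Here $Y^n$ and $g^n$ vanish for $n\ge2k$, and are fixed linear combinations of the starting values $Pu^j$ and $p^j$, respectively. The hypothesis $Qu^j=0$ is used only for CS.

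Let $u_S^n$ be the coupled BDF$k$ Stokes solution with forcing $F$ and starting values $Pu^j$. It satisfies (1.2) by the classical BDF energy estimate [NO]. (At the first step test with $u_S^k$, and afterwards use the Nevanlinna–Odeh multiplier.) By (3.1), the difference $e=u-u_S$ satisfies
$$\|\hat e\|_\lambda\lesssim|z|\|\hat F\|_{-1}+(|z|/\tau)^{1/2}\sum_{j<k}\|Pu^j\|+\sum_{j<k}\|p^j\| .$$
The function $\hat e$ is holomorphic in the unit disc, so Parseval's identity gives the $\ell^2H^1$ bound. For the $\ell^\infty L^2$ bound, use
$$\|e^n\|\lesssim\int_{|\zeta|=1}(\tau/|z|)^{1/2}\|\hat e\|_\lambda\,|d\zeta|,$$
the Cauchy–Schwarz inequality, and the integrability of $|z|^{-1/2}$. This proves (1.2). For RP it proves (1.2) for arbitrary $u^j\in V$, with $\|Pu^j\|$ on the right.

Now let $\Omega$ be smooth. We claim that the transformed system satisfies
$$|\lambda|\|u\|+\|u\|_2+\|p\|_1\lesssim\|F\|+\|\nabla g\| .\tag{4.1}$$
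The first term is bounded by (3.1). Regularity for the coercive Lamé system gives $u\in H^2$ and $p\in H^1$, and gives (4.1) when $z$ stays away from zero.

For small $z$, let $N$ be the positive Neumann Laplacian. The second equation in (2.1) gives $\operatorname{div}u=-N(\mu+N)^{-1}(z^qp-g)$. Hence $\|\operatorname{div}u\|_1\lesssim|z|^q\|p\|_1+\|g\|_1$. Stokes regularity in the first equation gives
$$\|u\|_2+\|p\|_1\lesssim\|F\|+|\lambda|\|u\|+\|\operatorname{div}u\|_1 ,$$
and (4.1) follows by absorption.

The coupled solution $(u_S,p_S)$ satisfies (1.3): apply the energy estimate after multiplying by the square root of the Stokes operator. The difference $(e,p-p_S)$ solves (2.1) with zero history, zero forcing, and $g-\partial^qp_S$ in place of $g$. Now (4.1), Parseval's identity and the inequality $\|\nabla e^n\|^2\le2\sum_m|(\partial e^m,\Delta e^m)|$ give (1.3).

If $\tau_0<\tau\le T$, there are at most $T/\tau_0$ steps, and each is bounded in the norms concerned. ∎

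**Remark.** The high-order splitting scheme of [KIO] is
$$\nabla p^n=Q\big(F^n-(D-\delta_0/\tau)u^n-Au^{*,n}\big),\qquad Du^n-\Delta u^n+\nabla p^n=F^n .$$
Put $\nabla r^n=-QAu^n$. Eliminating $p^n$ gives the first line of RP for $(u,r)$ with forcing $PF$, and applying $Q$ to that line gives the second. So in smooth domains, with $H^2$ starting values, Theorem 1 also proves stability of this scheme.

## 5. Proof of Theorem 2

For $1\le\sigma\le1/\tau$ and any final index, put $|w|_\sigma^2=\tau\sum_n e^{-2\sigma t_n}\|w^n\|^2$. Define $|w|_{\sigma,-1}$ likewise with the $H^{-1}$ norm.

Consider (2.1) with zero history, $F=F_1+F_2$ and $g=g_1+g_2$. On the circle $|\zeta|=e^{-\sigma\tau}$ we have $\sigma\lesssim|\lambda|\lesssim1/\tau$. Multiplying (3.1) by $|\lambda|^{1/2}$ and using Parseval's identity, we get
$$|\tau^{-1}\partial u|_\sigma+\sigma^{1/2}|\nabla u|_\sigma\le C\big(|F_1|_\sigma+\tau^{-1/2}|F_2|_{\sigma,-1}+|\nabla g_1|_\sigma+\tau^{-1/2}|g_2|_\sigma\big),\tag{5.1}$$
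with $C$ independent of $\sigma$. The first equation in (2.1) and the inequality $\|p\|\lesssim\|\nabla p\|_{-1}$ give
$$|p|_\sigma\lesssim|\tau^{-1}\partial u|_\sigma+|\nabla u|_\sigma+|F|_{\sigma,-1}.\tag{5.2}$$

### 5.1 Reduction to the linear scheme

As in [FGN], we compare with a linear scheme. Let $(u_L,p_L)$ have the same starting values as $(u,p)$, with $U$ in place of $v$ in (1.4). Let $v_L$ be $u_L$ for CS and $Pu_L$ for RP.

**Lemma 10.** *Suppose that $\|v_L-U\|_{\ell^\infty L^2}+\|v_L-U\|_{\ell^2H^1}\le E\lesssim\tau$, with the starting indices included. Then, for small $\tau$,*
$$\|u-u_L\|_{\ell^\infty L^2}+\|u-u_L\|_{\ell^2H^1}+\|p-p_L\|_{\ell^2L^2}\lesssim E .$$
*The velocity bounds use only (5.1) with $g=0$, for large fixed $\sigma$.*

*Proof.* Put $e=u-u_L$ and $y=v-U$. For RP, recall that $P$ is bounded on $H^1$ in a smooth domain. The difference of the convection terms is
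$$\big[(U\cdot\nabla)y+(y\cdot\nabla)U\big]+(y\cdot\nabla)y .$$
The bracket is $O(\|y\|_1)$ in $L^2$. The last term is $O(\|y\|_{L^3}\|y\|_1)$ in $H^{-1}$.

Assume inductively that $\|y^n\|_{L^3}\le\tau^{2/3}$ for $n<m$. Since convection is explicit, (5.1) up to index $m$ gives
$$|\tau^{-1}\partial e|_\sigma+\sigma^{1/2}|\nabla e|_\sigma\le C(1+\tau^{1/6})(|\nabla e|_\sigma+E).$$
Fix $\sigma$ large and absorb. We obtain $\|e^m\|+\|y^m\|\lesssim E$ and $\|y^m\|_1\lesssim\tau^{-1/2}E$, with constants independent of $m$. Thus
$$\|y^m\|_{L^3}\lesssim\|y^m\|^{1/2}\|y^m\|_1^{1/2}\lesssim\tau^{3/4}.$$
The same bound holds for the starting indices by hypothesis. This closes the induction for small $\tau$. The pressure bound follows from (5.2). ∎

### 5.2 Part (a)

The exact solution satisfies the linear scheme in the form (2.1), with a momentum residual that is $O(\tau^2)$ in $L^2$ and with $g=\partial^2\mathfrak p=O(\tau^2)$ in $H^1$. The error has zero history. Apply (5.1), (5.2) and Lemma 10. ∎

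### 5.3 Part (b)

We gain one order by means of a corrector. Let $\mu=\delta_0/\tau\ge1$. For $\theta\in H^3$, the solution of $(\mu-\Delta)\Phi=\theta$ with homogeneous Neumann condition satisfies
$$\|\nabla\Phi\|_{H^{3/2}(\partial\Omega)}\lesssim\tau\|\theta\|_3 .\tag{5.3}$$

To prove this, we may take $\theta$ smooth. The function $\Psi=\mu\Phi-\theta$ solves
$$\mu(\Psi,\chi)+(\nabla\Psi,\nabla\chi)=-(\nabla\theta,\nabla\chi)\qquad(\chi\in H^1).$$
Let $X$ be a product of $j\le2$ smooth vector fields tangent to $\partial\Omega$, and take $\chi=X^*X\Psi$. No boundary terms arise, and the term containing $\mu$ produces no commutator. Hence
$$\mu\|X\Psi\|^2+\|\nabla X\Psi\|^2\lesssim\Big(\|\theta\|_{j+1}+\sum\|X'\Psi\|_1\Big)\|X\Psi\|_1,$$
where $X'$ runs over shorter products. By induction, $\|X\Psi\|_1\lesssim\|\theta\|_{j+1}$. Taking traces gives $\|\Phi\|_{H^{5/2}(\partial\Omega)}\lesssim\tau\|\theta\|_3$. The normal derivative of $\Phi$ vanishes, so (5.3) follows.

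Extend $\mathfrak p$ to negative times with the same regularity, and let $\Phi^n$ correspond to $\theta=\partial^q\mathfrak p(t_n)$. Let $w^n$ be the steady Stokes velocity with zero force and boundary values $\nabla\Phi^n$. These boundary values are tangential, so $Pw^n=w^n$. By (5.3) and linearity,
$$\|w^n\|_2+\|Dw^n\|_2\lesssim\tau^{q+1}=\tau^k .$$
The corrector $W=\nabla\Phi-w$ belongs to $V$ and satisfies
$$PW=-w,\qquad AW=\Delta w,\qquad \mu QW-\nabla\operatorname{div}W=\nabla\partial^q\mathfrak p .$$
Consequently $e=u_L-U-W$ and $r=p_L-\mathfrak p$ solve (2.1) with $g=0$ and a forcing that is $O(\tau^k)$ in $L^2$. Their starting values satisfy $\|Pe^j\|\lesssim\tau^k$ and $r^j=0$. By §4,
$$\|e\|_{\ell^\infty L^2}+\|e\|_{\ell^2H^1}\lesssim\tau^k .$$
The same bound follows for $v_L-U=Pe-w$.

For the pressure, pass to zero history as in §4. The forcing becomes $O(\tau^{k-1})$ at the first $k$ steps, so (5.1) and (5.2) give $\|r\|_{\ell^2L^2}\lesssim\tau^{k-1/2}$.

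Now multiply the equations by $t_n$. The pair $(t_ne^n,t_nr^n)$ solves (2.1), with forcing equal to $t_n$ times the previous forcing plus a fixed combination of the $Pe^{n-j}$. This is $O(\tau^k)$ in $\ell^2L^2$. Its term $g$ is $\tau$ times a fixed combination of the $r^{n-j}$, so $\tau^{-1/2}\|g\|_{\ell^2L^2}\lesssim\tau^k$. By (5.1) and (5.2), $\|tr\|_{\ell^2L^2}\lesssim\tau^k$. Lemma 10 completes the proof. ∎

## 6. Proof of Theorem 3

In these domains the Dirichlet, Neumann and Stokes problems are $H^2$-regular; see [KO] for the Stokes problem in convex polygons. Constants may depend on $K$.

Add a term $g^n\in\mathcal M_h$ to the pressure update in (1.5), assume zero history, and transform. Let $N_h$ be the positive Galerkin Neumann Laplacian on $\mathcal M_h$. Put $d=\Pi_h\operatorname{div}u$ and $\phi=-N_h^{-1}d$, so that $\nabla\phi=Q_hu$. Omitting hats, we have for all $w\in V_h$
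$$\lambda(u,w)+(\nabla u,\nabla w)+(\nabla p^*,w)=(F,w),\qquad p^*=(\kappa-1)(\lambda\phi-d+g).\tag{6.1}$$

Put $\Lambda=|z|/\tau\asymp|\lambda|$. We claim that, for $\sigma_0\le\sigma\le1/\tau$ and $|\zeta|\le e^{-\sigma\tau}$,
$$\Lambda\|u\|+\sigma^{1/2}\|\nabla u\|\lesssim\mathcal D+c_\tau\|\nabla g_1\|,\qquad \mathcal D:=\|F_1\|+\tau^{-1/2}\|F_2\|_{-1}+\tau^{-1}\|g_2\|.\tag{6.2}$$
Here $\sigma_0$ is a large fixed number, and the implied constant does not depend on $\sigma$. In Steps 1 and 2 we take $g_1=0$.

**Step 1: small $|z|$.** Let $\eta=\operatorname{Re}z/|z|$. Since $2\operatorname{Re}z=|z|^2+1-|\zeta|^2$,
$$\eta\gtrsim\tau\Lambda+\sigma/\Lambda,\qquad \Lambda\gtrsim\sigma .\tag{6.3}$$
Taking $w=u$ in (6.1) gives
$$\lambda\|u-Q_hu\|^2+\|\nabla u\|^2-\|d\|^2+\kappa\big(\lambda\|Q_hu\|^2+\|d\|^2\big)=(F,u)+(\kappa-1)(g,d).$$
Multiply by $z/\tau$ and take real parts. Note that $\operatorname{Re}(z\kappa)=\eta/|z|$ and $z\kappa\lambda=(1+z/2)/\tau$. With
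$$\mathcal E^2=\|\nabla u\|^2+|z|^{-2}\|d\|^2,\qquad \mathcal X^2=\eta\Lambda\,\mathcal E^2+\tau^{-2}\|Q_hu\|^2,$$
we obtain for $|z|\le1/2$
$$\mathcal X^2\lesssim\Lambda^2\|u\|^2+\Lambda\|F_1\|\|u\|+\Lambda\big(\|F_2\|_{-1}+|z|^{-1}\|g\|\big)\mathcal E .$$
By (6.3), $\Lambda/\eta\lesssim\tau^{-1}$ and $\Lambda/(\eta|z|^2)\lesssim\tau^{-2}$. Hence
$$\mathcal X\lesssim\Lambda\|u\|+\mathcal D .\tag{6.4}$$

Next, let $w\in V_0$ solve $\bar\lambda w-\Delta w+\nabla r=u$. Then $\Lambda\|w\|+\Lambda^{1/2}\|w\|_1+\|w\|_2+\|r\|_1\lesssim\|u\|$. With $\tilde w=w-I_hw$, equation (6.1) gives
$$\begin{aligned}\|u\|^2={}&\lambda(u,\tilde w)+(\nabla u,\nabla\tilde w)+(\nabla p^*,\tilde w)+(F,I_hw)\\&+(Q_hu,\nabla J_hr)-(\operatorname{div}u,r-J_hr).\end{aligned}$$
The pressure term is bounded by $C|z|^{-2}\big(\Lambda h^2\|Q_hu\|+h\|d\|+h\|g\|\big)\|u\|$. Multiply by $\Lambda/\|u\|$, use $\Lambda h\le K|z|$, and absorb the first term, which is possible because $\Lambda h^2\lesssim\tau$. This yields
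$$\Lambda\|u\|\lesssim\Lambda\|Q_hu\|+\mathcal E+\mathcal D\lesssim(|z|+\sigma^{-1/2})\mathcal X+\mathcal D .\tag{6.5}$$
Together, (6.4) and (6.5) prove (6.2) for $|z|\le z_1$ and $\sigma\ge\sigma_0$, with $z_1$ small and $\sigma_0$ large.

**Step 2: $|z|\ge z_1$.** We use a duality argument of Schatz type [Sc]. Let $L_h$ be the form $L$ with $Q_h$ in place of $Q$ and $\Pi_h\operatorname{div}$ in place of $\operatorname{div}$. Then $L_h(u,w)=(F,w)+(\kappa-1)(g,\operatorname{div}w)$ on $V_h$. As in (2.3),
$$\|u\|_\lambda\lesssim\|F\|_*+\|g\|+\tau^{-1/2}\|u\| .$$

Let $w\in V$ solve $L(\cdot,w)=(\cdot,u)$. Proposition 5 gives $\|w\|_\lambda\lesssim\tau^{1/2}\|u\|$. So $(A-\bar\kappa\nabla\operatorname{div})w$ is $O(\|u\|)$ in $L^2$ and $O(\tau^{1/2}\|u\|)$ in $H^{-1}$.

By Šneĭberg's theorem [Sn], invertibility at an interior point of a complex interpolation scale persists at nearby points. Thus this Lamé operator is invertible from $H_0^{1+s}$ to $H^{-1+s}$ for some $s\in(0,\frac12)$, uniformly over the compact set of $\kappa$ concerned. Interpolation gives $\|w\|_{1+s}\lesssim\tau^{(1-s)/2}\|u\|$. Since also $\|Qw\|_1\lesssim\|w\|_1$ and $h\le K\tau$,
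$$\|w-I_hw\|_\lambda+\|(I-\Pi_h)\operatorname{div}w\|+\tau^{-1/2}\|(Q-Q_h)w\|\lesssim\tau^{(1+s)/2}\|u\| .$$
Comparing $\|u\|^2=L(u,w)$ with $L_h(u,I_hw)$, we find
$$\tau^{-1/2}\|u\|\lesssim\|F\|_*+\|g\|+\tau^{s/2}\|u\|_\lambda .$$
Hence $\|u\|_\lambda\lesssim\|F\|_*+\|g\|$ for small $\tau$, which implies (6.2).

**Step 3: the term $g_1$.** Put $\vartheta=(\lambda+N_h)^{-1}g_1$ and $d_1=N_h\vartheta$. Testing with $J_h\chi$ shows that $\|d_1\|_{(H^1)'}\lesssim\|\nabla\vartheta\|+h\|d_1\|$. With the spectral theorem this gives
$$\|d_1\|_1+\Lambda\|d_1\|_{(H^1)'}\lesssim\|\nabla g_1\| .$$

Let $y\in V$ solve the steady Stokes problem with zero force and $\operatorname{div}y=\tilde d$. In a smooth domain take $\tilde d=d_1$, so that $\|y\|_2\lesssim\|d_1\|_1$.

In a convex polygon, [KO] gives $\|y\|_2\lesssim\|\tilde d\|_1+\|\tilde d/\rho\|$, where $\rho$ is the distance to the vertices. Here we obtain $\tilde d$ by cutting $d_1$ off within distance $\tau$ of the vertices and restoring its mean with a fixed interior bump. We use the standard two-dimensional inequalities
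$$\|\chi/(\rho+\tau)\|\lesssim|\log\tau|\,\|\chi\|_1,\qquad \|\chi\|_{L^2(\rho<\tau)}\lesssim\tau|\log\tau|^{1/2}\|\chi\|_1 .$$
In both cases it follows that
$$\|y\|_2+\tau^{-1}\|\tilde d-d_1\|+\tau^{-2}\|\tilde d-d_1\|_{(H^1)'}\lesssim c_\tau\|\nabla g_1\| .$$
By duality $\|y\|\lesssim\|\tilde d\|_{(H^1)'}$, so also $\Lambda\|y\|\lesssim c_\tau\|\nabla g_1\|$.

Let $y_h\in V_h$ be the Ritz projection of $y$. Then $u-y_h$ solves (6.1) with $F_1$ replaced by $F_1-\lambda y_h+\Delta y$ and $g_1$ replaced by
$$(1+\lambda N_h^{-1})\Pi_h(d_1-\operatorname{div}y_h).$$
The $L^2$ norm of this term is at most
$$C\big(\|d_1-\operatorname{div}y_h\|+\Lambda\|d_1-\operatorname{div}y_h\|_{(H^1)'}\big)\lesssim\tau c_\tau\|\nabla g_1\| ,$$
so we may count it as part of $g_2$. Steps 1 and 2 now bound $u-y_h$. Also $\Lambda\|y_h\|+\Lambda^{1/2}\|\nabla y_h\|\lesssim c_\tau\|\nabla g_1\|$. This proves (6.2).

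By Parseval's identity, (5.1) holds for (1.5), with its last two terms replaced by $c_\tau|\nabla g_1|_\sigma+\tau^{-1}|g_2|_\sigma$. This proves (a) and makes the velocity part of Lemma 10 available.

**Step 4: consistency.** In analogy with the stabilized Stokes projection of [FGN], define $U_h(t)\in V_h$, $d_h=\Pi_h\operatorname{div}U_h$ and $\mathfrak p_h$ by
$$(\nabla(U_h-U),\nabla w)=(\mathfrak p_h-\mathfrak p,\operatorname{div}w)\quad(w\in V_h),\qquad \mathfrak p_h=J_h\mathfrak p-\tau^{-2}d_h .\tag{6.6}$$
This is a coercive problem for $U_h$. Céa's lemma gives
$$\|\partial_t^j(U_h-U)\|_1+\tau^{-1}\|\partial_t^jd_h\|\lesssim E_h\qquad(j\le2).$$
The pair $(U_h,\mathfrak p_h)$ satisfies the linear scheme with residuals
$$\begin{aligned}F_1&=DU_h-U_t-\partial^2[(U\cdot\nabla)U]-\nabla g_1,& F_2&=\tau^{-2}\nabla\partial^2d_h,\\ g_1&=\partial^2J_h\mathfrak p,& g_2&=(1+DN_h^{-1}-\tau^{-2}\partial^2)d_h .\end{aligned}$$
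These satisfy $\|F_1\|\lesssim\tau^2+E_h$, $\|\nabla g_1\|\lesssim\tau^2$ and $\|F_2\|_{-1}+\|g_2\|\lesssim\tau E_h$. The error of the linear scheme is therefore $O(c_\tau\tau^2+E_h)$, and Lemma 10 proves (b). ∎

## 7. Proof of Theorem 4

### Part (a)

The Cosserat operator $t\Delta-\nabla\operatorname{div}:V\to V'$ is not Fredholm at $t=\frac12$ in a smooth domain. In a polygon with an angle $\alpha$, it is not Fredholm whenever $|t-\frac12|\le|\sin\alpha|/(2\alpha)$. See [CCDL, §1 and Theorem 3.3].

Choose such a $t\le\frac12$, with $t<\frac12$ for a polygon. Put $\rho=(t/(1-t))^{1/q}$ and $z=\rho e^{i\pi/q}$. Then $\kappa=1-1/t$. So $L$ is a compact perturbation of a multiple of the Cosserat operator, and is not invertible. At this point
$$|\zeta|^2=1-2\rho\cos(\pi/q)+\rho^2\le1,$$
with strict inequality if $q\ge4$ or $\rho<1$.

Estimate (1.2) would bound $L^{-1}$ uniformly in the open unit disc, and so make $L$ invertible at this $\zeta$. Hence (1.2) fails. If $|\zeta|<1$, the generating series of the impulse response has radius of convergence at most $|\zeta|$, which means exponential growth. ∎

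### Part (b)

A row of tiny holes acts as a wall for the viscous step but is invisible to the projection. We first find an unstable mode for such a screen, and then pass to perforated domains in the manner of [CM].

**Step 1: the screen.** Let $B=\{|x|<2\}$ and $\Sigma=\{|x|=1\}$. Let $L_\infty$ be the form $L$ of the disc $B$, restricted to $V_\infty=H_0^1(B\setminus\Sigma)$. By rotation and reflection symmetry, we may restrict trial and test functions to fields
$$u=\operatorname{curl}(\psi(r)\sin\theta)+\nabla(\phi(r)\cos\theta),\qquad \psi(2)=\phi'(2)=0 .$$
The two summands are $Pu$ and $Qu$. Such a field lies in $V_\infty$ exactly when the three functionals
$$c_1=\psi(1)+\phi'(1),\qquad c_2=\psi'(1)+\phi(1),\qquad c_3=\psi'(2)+\phi(2)/2$$
vanish. With $S=-\partial_r^2-r^{-1}\partial_r+r^{-2}$ on $L^2(r\,dr)$, the form is a constant multiple of
$$((\lambda+S)\psi,S\tilde\psi)+z^{-2}((\mu+S)\phi,S\tilde\phi).$$

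Without the three constraints, its inverse is $\mathcal G=\operatorname{diag}(\Gamma_\lambda^D,z^2\Gamma_\mu^N)$. Here $\Gamma_\lambda=(G_0-G_\lambda)/\lambda$, and $G_\lambda$ is the Green function of $\lambda+S$ with Dirichlet or Neumann condition at $r=2$. Introducing Lagrange multipliers, we see that $L_\infty$ has a kernel whenever the $3\times3$ matrix $\mathsf M=(c_i\mathcal Gc_j^*)$ is singular.

We have $G_0^D(1,1)=3/8$. For $r,s\in[\frac12,2]$ and large $|\lambda|$, the asymptotics of the Bessel functions $I_1$ and $K_1$ give
$$G_\lambda^{D,N}(r,s)\sim\frac{e^{-\sqrt\lambda|r-s|}\mp e^{-\sqrt\lambda(4-r-s)}}{2\sqrt{\lambda rs}} .$$
Each term has relative error $O(|\lambda|^{-1/2})$, and the formula may be differentiated on either side of the diagonal. Hence, as $|\lambda|\to\infty$,
$$\mathsf M_{11}=\frac{3+o(1)}{8\lambda}+\frac{z^2(1+o(1))}{2\sqrt\mu},\qquad \mathsf M_{22},\ \mathsf M_{33}=\frac{1+o(1)}{2\sqrt\lambda},\qquad \mathsf M_{ij}=O(|\lambda|^{-1})\quad(i\ne j).$$
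As long as $z^2\lambda/\sqrt\mu$ stays bounded, it follows that
$$4\lambda^2\det\mathsf M=\frac38+\frac{z^2\lambda}{2\sqrt\mu}+o(1).$$

For CS put $z=\tau^{1/5}\xi$. As $\tau\to0$, the right side tends to $\frac38+\frac12\xi^{5/2}$, which has a zero with argument $2\pi/5$.

For RP put $z=\tau^{1/6}\xi$. The limit is $\frac38+\xi^3/(2\sqrt{\delta_0})$, which has a zero with argument $\pi/3$.

The convergence is locally uniform near these zeros. By Hurwitz's theorem, for every small $\tau$ the operator $L_\infty$ is singular at some $\zeta_*$ with $|\zeta_*|<1$. By (2.3), $L_\infty$ is a holomorphic Fredholm family of index zero in the unit disc. It is invertible for real $\zeta$, so $\zeta_*$ is an isolated singular point.

**Step 2: smooth domains.** Fix $\tau$. Let $\Omega_n$ be $B$ minus $n$ closed discs of radius $n^{-2}$, centred at equally spaced points of $\Sigma$. Extend functions by zero to $B$. We need two facts.

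*(i) Weak $H^1$ limits of fields $u_n\in H_0^1(\Omega_n)$ lie in $V_\infty$.* Indeed, the logarithmic Poincaré inequality on discs of radius comparable to $1/n$ gives $\|u_n\|_{L^2(\Sigma)}^2\lesssim n^{-1}\log n\,\|\nabla u_n\|^2$.

*(ii) $Q_{\Omega_n}\to Q_B$ strongly.* This is clear on gradients. For a field $\operatorname{curl}\chi$ with $\chi\in C_c^\infty(B)$, modify $\chi$ to be constant near each hole. This changes the field by $O(n^{-3/2})$ in $L^2$ and puts it in the kernel of $Q_{\Omega_n}$. Such fields and gradients span a dense subspace.

Let $L_n$ be the operator $L$ for $\Omega_n$. Take a small closed disc about $\zeta_*$, inside the unit disc, that contains no other singular point of $L_\infty$. Suppose that $L_n$ is invertible throughout this disc for infinitely many $n$.

Then the inverses are uniformly bounded on its boundary for large such $n$. Otherwise there are boundary points $\zeta_n\to\zeta$ and fields with $\|\nabla u_n\|=1$ and $L_n(\zeta_n)u_n\to0$. Test with $C_c^\infty(B\setminus\Sigma)$ and use (i) and (ii). Every weak limit of $u_n$ lies in the kernel of $L_\infty(\zeta)$, and so is zero. Rellich's theorem and (2.3) then give $\|\nabla u_n\|\to0$, a contradiction.

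By the maximum principle, $L_n(\zeta_*)^{-1}$ is uniformly bounded. Passing to the limit in $L_n(\zeta_*)u_n=F$ shows that the range of $L_\infty(\zeta_*)$ contains $L^2$. A Fredholm operator of index zero with dense range is invertible, which contradicts Step 1.

So for large $n$, $L_n$ has a null vector $u$ at some $\zeta$ with $0<|\zeta|<1$. Define $p$ by $z^2\nabla p=\mu Qu-\nabla\operatorname{div}u$. Then $(u^m,p^m)=\zeta^{-m}(u,p)$ solves (1.1) with $F=0$, and its real or imaginary part grows exponentially. ∎
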